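# Efficiency versus robustness: the exact trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much robustness must be given up for efficiency when all estimators are allowed. In a smooth parametric model with unbounded score, consider the estimators whose risk at the model is within a factor $1+\delta$ of the information bound. We find the exact first order behavior, as $\delta\to0$, of their minimal risk over shrinking gross error neighborhoods. The optimal procedure keeps an efficient estimator unless a dual $\chi^2$ test rejects the fitted model. It improves exponentially on every asymptotically linear estimator, Hampel's optimal one included. For a normal mean, the error per unit of contamination is $\sqrt{2\log\log(1/\delta)}$ instead of $\sqrt{2\log(1/\delta)}$. For this model we also prove matching finite sample bounds in every dimension.

## 1. Introduction

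Since Huber [14] and Hampel (see [12]), robust estimation has been a compromise between precision at the model and protection against outliers. Minimum divergence methods were developed to ease it. Beran [4] and Lindsay [19] obtained estimators that are efficient and stable, although their influence function is that of the maximum likelihood estimator (MLE). Basu et al. [3] obtained bounded influence functions at some cost in efficiency. Toma and Broniatowski [28] met both situations among the dual $\phi$-divergence estimators of Broniatowski and Keziou [6]. They found no B-robust member of this class for the normal mean, and they sketched a data-driven choice of the tuning parameter. One question underlies these works: if we accept a relative loss $\delta$ of efficiency, how robust can an estimator be?

The known answers concern restricted classes. Hampel's theorem [12] and Martin and Zamar [21] treat M-estimators. Rieder [23] and Rieder et al. [24] optimize over asymptotically linear estimators, and Roy et al. [25] over a large family of divergences. Estimators that combine high efficiency with robustness are constructed in [2, 9, 11, 20, 22], without a matching lower bound under the efficiency constraint. Other notions of sensitivity are studied in [15, 16]. The formulations closest to ours are those of Hodges and Lehmann [13], Bickel [5] and Armstrong et al. [1], where the departure from the model is finite-dimensional. To our knowledge, the problem has remained open for gross errors.

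We solve it to first order as $\delta\to0$, in smooth models with unbounded score. Let a fraction $t/\sqrt n$ of the data be arbitrary, and put $K=\sqrt{2\log(1/\delta)}$. Uniformly in $t\ge1$, the smallest risk compatible with the loss $\delta$ is asymptotically
$$\max\{R_*(t),\,B(t,K)\}.$$
Here $R_*(t)$ is the unconstrained minimax risk. The term $B(t,K)$ is the largest bias of an efficient estimator under those contaminations which stay within $\chi^2$ divergence $K^2/n$ of the model.

For $t=o(K)$ the second term dominates, and a single estimator that does not use $t$ attains it. With loss $\delta$, this estimator is asymptotically at least as robust as any asymptotically linear estimator with the far larger loss $1/(2\log(1/\delta))$. The reason is that the outliers which do most harm to the MLE are also the easiest to detect. An estimator that reacts to them only after detecting them pays the probability of a false alarm, and this can be much smaller than the variance added by permanent downweighting.

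Some ingredients are classical. Falling back on a robust estimator is the pretest idea of [5, 13], and testing at many truncation levels recalls Lepski [18]. The lower bound is a constrained risk argument in the spirit of Brown and Low [7]. Truncated scores arise from Lagrange duality as in [12, 23].

Section 2 defines the risk and treats asymptotically linear estimators. Section 3 gives the trade-off and applies it to scale and location models. Section 4 contains the finite sample results, and Section 5 the proofs.

## 2. Efficiency and robustness

### 2.1. The model and the risk

Let $\{P_\theta:\theta\in\Theta\}$, with $\Theta\subset\mathbb R^d$ open, have densities $p_\theta$ with respect to a $\sigma$-finite measure $\lambda$. We write $Pf=\int f\,dP$, and $P_n$ is the empirical measure of an i.i.d. sample $X_1,\dots,X_n$. We assume the following throughout.

**(A.1)** The map $\theta\mapsto\sqrt{p_\theta}\in L^2(\lambda)$ is continuously differentiable, with derivative $\frac12\ell_\theta\sqrt{p_\theta}$, and $I_\theta=P_\theta\ell_\theta\ell_\theta^\top$ is nonsingular.

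Let $z_\theta=I_\theta^{-1/2}\ell_\theta$ be the standardized score. We fix $\theta_0$ and omit it as an index, so that $P=P_{\theta_0}$, $I=I_{\theta_0}$ and $z=z_{\theta_0}$. We write $\|\cdot\|$ for the norm of $L^2(P)$, $|x|_0=|I^{1/2}x|$ and $\theta_n(h)=\theta_0+I^{-1/2}h/\sqrt n$. The score is *unbounded* if $\operatorname{ess\,sup}|z|=\infty$. Outside Section 4, constants $C$ may depend on the model and on $\theta_0$, but not on $\delta$ or $t$.

The gross error neighborhood $\mathcal N(\theta,\varepsilon)$ consists of all laws $(1-\varepsilon)P_\theta+\varepsilon Q$, with $Q$ an arbitrary probability measure. The risk of a sequence of estimators $T=(T_n)$ at radius $t\ge0$ is defined by
$$R(T;t)^2=\sup_{M>0}\ \limsup_{n\to\infty}\ \sup_{|\theta-\theta_0|\le M/\sqrt n}\ \sup_{P'\in\mathcal N(\theta,t/\sqrt n)}E_{P'}\min\{M^2,\ n|T_n-\theta|_0^2\}.$$
The local asymptotic minimax theorem gives $R(T;0)^2\ge d$. We call $T$ *$\delta$-efficient* if $R(T;0)^2\le(1+\delta)d$, and we put
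$$R_*(t)=\inf_TR(T;t),\qquad R_\delta(t)=\inf_{T\ \delta\text{-efficient}}R(T;t).$$

Two neighborhoods of radius $\varepsilon$ intersect when their centers are within total variation distance $\varepsilon$. For the centers $\theta_n(\pm h)$ this distance is $(P|\langle h,z\rangle|+o(1))/\sqrt n$. This gives the classical bound
$$R_*(t)\ge t/P|\langle u,z\rangle|\ge t\qquad\text{for every unit vector }u.\tag{1}$$

The upper bounds need a preliminary estimator, which may be inefficient.

**(A.2)** There are an estimator $S$ and constants $\beta,C>0$ such that, for all $t,x,M\ge0$,
$$\limsup_n\ \sup_{|\theta-\theta_0|\le M/\sqrt n}\ \sup_{P'\in\mathcal N(\theta,t/\sqrt n)}P'^{\,n}\big(\sqrt n|S_n-\theta|_0>\beta t+x\big)\le Ce^{-x/C}.$$

This follows from identifiability, by the usual minimum distance argument [10].

**Proposition 1.** *Suppose that the sample space is Euclidean and that weak convergence of $P_{\theta_j}$ to $P_\theta$ always implies $\theta_j\to\theta$. Then one estimator $S$ satisfies (A.2) at every $\theta_0$.*

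### 2.2. Asymptotically linear estimators

Put
$$\tau(c)=\|(|z|-c)_+\|,\qquad\gamma_\delta=\inf\{c\ge0:\tau(c)^2\le\delta d\}.$$
The next statement is a form of Hampel's bound. Under the usual conditions it applies to M-estimators, and so to the estimators of [3] and [28] with any fixed tuning.

**Proposition 2.** *Suppose that $\sqrt nI^{1/2}(T_n-\theta_0)=\sqrt nP_n\psi+o_P(1)$ under $P^n$, with $\psi$ centered and square integrable. If $T$ is $\delta$-efficient, then*
$$R(T;t)\ge t\operatorname{ess\,sup}|\psi|\ge t\gamma_\delta .$$

Thus $R(T;t)/t$ extends the gross error sensitivity to estimators that have no influence function.

## 3. The trade-off between efficiency and robustness

### 3.1. A lower bound for all estimators

For centered $g\in L^2(P)$ put $\Pi g=P[zg]$ and $g^\perp=g-\langle\Pi g,z\rangle$. Let $\mathcal G_t$ be the set of such $g$ with $g\ge-t$.

For $g\in\mathcal G_t$, the law with density $(1+g/\sqrt n)p_{\theta_0}$ belongs to $\mathcal N(\theta_0,t/\sqrt n)$. It gives an efficient estimator the standardized bias $\Pi g$, and $\|g^\perp\|^2/n$ measures its $\chi^2$ divergence from the model. Define
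$$B(t,K)=\sup\{|\Pi g|:\ g\in\mathcal G_t,\ \|g^\perp\|\le K\}.$$
This function is nondecreasing in each argument, and $B(st,sK)=sB(t,K)$ for $s>0$.

**Proposition 3.**

*(a) If $c\ge0$ and $\tau(c)<1$, then $B(t,K)\le\dfrac{tc+(t+K)\tau(c)}{1-\tau(c)}$.*

*(b) For $\eta\in(0,1)$ there is $N_\eta$ such that $B(t,K)\ge(1-\eta)tc$ whenever $P(|z|>c)\ge N_\eta t^2/K^2$.*

*(c) $B(1,s)\to B(1,0)$ as $s\downarrow0$.*

In particular, $B(t,K)/t\to\infty$ as $K/t\to\infty$ if and only if the score is unbounded. From now on $K=\sqrt{2\log(1/\delta)}$.

**Theorem 1.** *There is $\eta_\delta$, depending only on $d$ and $\delta$ and tending to $0$ with $\delta$, such that every $\delta$-efficient estimator satisfies*
$$R(T;t)\ge(1-\eta_\delta)\sqrt{d+B(t,K)^2}\qquad\text{for all }t>0.$$

Letting $\delta\to0$ recovers the known fact that a fully efficient estimator has infinite risk at every $t>0$ when the score is unbounded.

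### 3.2. An adaptive estimator based on a dual divergence test

The $\chi^2$ divergence has the dual form
$$\chi^2(Q,P)=\sup_f\{2(Qf-Pf)-\operatorname{Var}_Pf\}.$$
We restrict the supremum to excesses of the score over a threshold. For $w=(A,a)\in\mathbb R^d\times\mathbb R$ let
$$f_{w,\theta}=(\langle A,z_\theta\rangle-a)_+,\qquad r_{w,\theta}=f_{w,\theta}-P_\theta f_{w,\theta}-\langle P_\theta[f_{w,\theta}z_\theta],z_\theta\rangle,$$
and let $\sigma_{w,\theta}^2=P_\theta r_{w,\theta}^2$. Let $W=(K^{-3}\mathbb Z\cap[-K^3,K^3])^{d+1}$. The test statistic is the dual estimate, with a small ridge term,
$$D_n(\theta)=\max_{w\in W}\ \sup_{s\ge0}\big\{2sP_nr_{w,\theta}-s^2(\sigma_{w,\theta}^2+K^{-2})\big\}=\max_{w\in W}\frac{(P_nr_{w,\theta})_+^2}{\sigma_{w,\theta}^2+K^{-2}}.$$

Let $\tilde\theta_n$ be a point of $n^{-1/2}\mathbb Z^d$ nearest to $S_n$, and let
$$\hat\theta_n=\tilde\theta_n+I_{\tilde\theta_n}^{-1/2}P_nz_{\tilde\theta_n}$$
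be Le Cam's efficient one-step estimator. We say that *the test accepts* if $\tilde\theta_n\in\Theta$ and $nD_n(\tilde\theta_n)\le(K+1)^2$. Define
$$T_n^\delta=\begin{cases}\hat\theta_n&\text{if the test accepts,}\\ S_n&\text{otherwise.}\end{cases}$$
The construction uses neither $t$ nor $\theta_0$. Its only tuning parameter is the accepted loss $\delta$.

**Theorem 2.** *Assume (A.2). For all small $\delta$, the estimator $T^\delta$ is $\delta$-efficient. As $\delta\to0$, uniformly in $t\ge1/K$,*
$$R(T^\delta;t)\le(1+o(1))\max\{\beta t,\ B(t,K)\}+C.$$

Theorems 1 and 2 lead to our main result.

**Theorem 3.** *Assume (A.2) and suppose that the score is unbounded. As $\delta\to0$, uniformly in $t\ge1$,*
$$R_\delta(t)=(1+o(1))\max\{R_*(t),\ B(t,K)\}.$$
*Moreover, $R(T^\delta;t)\sim R_\delta(t)\sim B(t,K)$ for each fixed $t>0$, and uniformly in $1\le t\le t_\delta$ whenever $t_\delta=o(K)$.*

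For $t$ of order $K$ or larger, $T^\delta$ is optimal up to a constant factor, by (1). In that range the estimator that attains the exact constant in our proof depends on $t$ and $\theta_0$.

Taking $c=\gamma_{1/K^2}$ in Proposition 3(a) gives, for fixed $t>0$,
$$R(T^\delta;t)\le(1+o(1))\,t\,\gamma_{1/(2\log(1/\delta))}.$$
Together with Proposition 2, this is the comparison announced in the Introduction.

### 3.3. Scale models and location models

We use Proposition 3 and the identity $\tau(c)^2=2\int_c^\infty(x-c)P(|z|>x)\,dx$. Let $K/t\to\infty$.

- If $-\log P(|z|>c)\sim(c/s)^\alpha$, the choices $c=(1\pm\eta)s(\log(K^2/t^2))^{1/\alpha}$ give $B(t,K)\sim ts(\log(K^2/t^2))^{1/\alpha}$. Also $\gamma_\delta\sim s(\log(1/\delta))^{1/\alpha}$.
- If $P(|z|>c)\asymp c^{-p}$ with $p>2$, the choice $c\asymp(K/t)^{2/p}$ gives $B(t,K)\asymp t(K/t)^{2/p}$. Also $\gamma_\delta\asymp\delta^{-1/(p-2)}$.

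For fixed $t>0$ and $\delta\to0$ we obtain the following errors per unit of contamination.

| Model | Asymptotically linear estimators, at least | Optimal value $R_\delta(t)/t$ |
|---|---|---|
| Normal location in $\mathbb R^d$ | $\sim\sqrt{2\log(1/\delta)}$ | $\sim\sqrt{2\log\log(1/\delta)}$ |
| Normal scale | $\sim\sqrt2\,\log(1/\delta)$ | $\sim\sqrt2\,\log\log(1/\delta)$ |
| Score with tail index $p>2$ | $\asymp\delta^{-1/(p-2)}$ | $\asymp(\log(1/\delta))^{1/p}$ |

For the Cauchy and logistic location models the score is bounded, so $B(t,K)\le Ct$. No diverging cost appears, in agreement with the findings of [28].

For the univariate normal mean, Hoeffding's inequality shows that the median satisfies (A.2) with $\beta=\sqrt{\pi/2}$. By (1), $R_*(t)\ge\sqrt{\pi/2}\,t$. With this choice of $S$, the estimator $T^\delta$ therefore attains
$$R_\delta(t)\sim\max\{\sqrt{\pi/2}\,t,\ B(t,K)\}$$
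for all $t\ge1$ simultaneously. Here $B(1,0)=0$. By Proposition 3(c), efficiency costs nothing to first order once $t$ exceeds a fixed multiple of $K$.

## 4. Finite sample results for the normal mean

In Section 3, $n$ tends to infinity before $\delta$ tends to $0$. For $P_\theta=N(\theta,\mathrm{Id})$ on $\mathbb R^d$ we now let $n,d,\varepsilon$ and $\delta$ vary together. Call $T$ *$\delta$-efficient at sample size $n$* if
$$\sup_\theta E_\theta|T-\theta|^2\le(1+\delta)d/n.$$
Let $\rho(T;\varepsilon)$ be the smallest $r$ such that $P'^{\,n}(|T-\theta|>r)\le1/4$ for all $\theta$ and all $P'\in\mathcal N(\theta,\varepsilon)$.

Put $L=\log(1/\delta)$. Let $\bar\Phi$ be the standard normal tail function and $\mu(c)=\int_c^\infty\bar\Phi$. For powers of two $k\le n/6$, let $c_k=\bar\Phi^{-1}(k/n)$ and
$$H_k=\max_{|J|\le3k}\Big\{\Big|\sum_{i\in J}(X_i-\bar X)\Big|-c_k|J|\Big\}.$$
This statistic is related to the resilience of Steinhardt et al. [27].

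Let $\mathcal V$ be a $1/2$-net of the unit sphere with at most $5^d$ points. Let $S$ minimize $\max_{u\in\mathcal V}|\langle u,S\rangle-\operatorname{med}_i\langle u,X_i\rangle|$. Define $\hat T=\bar X$ if
$$H_k\le n\mu(c_k)+6\sqrt{nd}+\sqrt{24kL}\quad\text{for all such }k,\tag{2}$$
and $\hat T=S$ otherwise. We make no claim about computing time.

**Theorem 4.** *There are absolute constants $\delta_0,C>0$ such that the following holds for $\delta\le\delta_0$, $n\ge36d$ and $100/n\le\varepsilon\le1/24$. Put*
$$b=\varepsilon\sqrt{2\log_+\frac{L}{n\varepsilon^2}},\qquad\Delta=\sqrt{\frac dn}+\varepsilon+\sqrt{\frac{\varepsilon L}n}.$$

*(a) Every estimator that is $\delta$-efficient at sample size $n$ satisfies $\rho(T;\varepsilon)\ge\max\{b-C\Delta,\ \Delta/C\}$.*

*(b) The estimator $\hat T$ is $\delta$-efficient at sample size $n$. At the model it equals $\bar X$ with probability at least $1-\delta$. It satisfies $\rho(\hat T;\varepsilon)\le b+C\Delta$.*

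The constrained minimax error is therefore of order $b+\Delta$, and it is equivalent to $b$ when $b$ dominates. Without the constraint the rate is $\sqrt{d/n}+\varepsilon$ [8]. Hence efficiency costs only a constant factor when $\delta\ge e^{-d}$.

For fixed $d$ and $\delta=n^{-2}$, the mean squared error of $\hat T$ at the model exceeds that of the MLE by at most $O(n^{-3})$. Under contamination $t/\sqrt n$, its error is asymptotic to $t\sqrt{2\log\log n/n}$, and no equally efficient estimator does better.

## 5. Proofs

We use the following standard fact [29, Chapters 6, 7 and 25].

**(F)** Suppose that $\sqrt n(\sqrt{p^{(n)}}-\sqrt{p_{\theta_0}})\to\frac12s\sqrt{p_{\theta_0}}$ in $L^2(\lambda)$. Then $(P^{(n)})^n$ and $P^n$ are mutually contiguous, with log-likelihood ratio $\sqrt nP_ns-\frac12\|s\|^2+o_P(1)$. If $(U_n,\sqrt nP_ns)\Rightarrow(U,G)$ under $P^n$, the limit law under $(P^{(n)})^n$ has density $e^{G-\|s\|^2/2}$ with respect to the limit law under $P^n$. In particular, $\sqrt nP_nf\Rightarrow N(P[fs],\|f\|^2)$ under $(P^{(n)})^n$ for centered $f\in L^2(P)$.

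This applies to $P_{\theta_n(h)}$ with $s=\langle h,z\rangle$. For $t>0$ and bounded $g\in\mathcal G_t$, let
$$P_{n,h,g}=(1-t/\sqrt n)P_{\theta_n(h)}+(t/\sqrt n)Q_n,\qquad dQ_n\propto(g+t)\,dP_{\theta_n(h)}.$$
Its density with respect to $P_{\theta_n(h)}$ is $1+g_n/\sqrt n$, where $g_n\to g$ uniformly. So (F) applies to it with $s=\langle h,z\rangle+g$.

For $\eta\in(0,1)$, we denote by $\mathcal U_\eta$ a finite set of unit vectors such that $\max_{u\in\mathcal U_\eta}\langle u,x\rangle\ge(1-\eta)|x|$ for all $x\in\mathbb R^d$.

### Proof of Proposition 1

Enumerate the rational boxes as $D_1,D_2,\dots$. Put $\chi=(2^{-j/2}1_{D_j})_j$, which takes values in the unit ball of $\ell^2$.

The map $m(\theta)=P_\theta\chi$ is continuously differentiable. Its derivative is injective, because a finite signed measure that vanishes on all $D_j$ is zero. Hence $|m(\theta')-m(\theta)|\ge|\theta'-\theta|/C$ near $\theta_0$. By hypothesis, $m(\theta')$ stays away from $m(\theta_0)$ outside each neighborhood of $\theta_0$.

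Let $S_n$ minimize $|m(\theta)-P_n\chi|$ up to $1/n$ over a countable dense subset of $\Theta$. For $P'\in\mathcal N(\theta,\varepsilon)$,
$$|m(S_n)-m(\theta)|\le2|P_n\chi-P'\chi|+4\varepsilon+1/n.$$
By the bounded differences inequality, $\sqrt n|P_n\chi-P'\chi|>1+x$ has probability at most $e^{-x^2/2}$. This gives (A.2). $\square$

### Proof of Proposition 2

Under $P_{\theta_n(h)}$, the standardized error has a normal limit with mean $(P[\psi z^\top]-\mathrm{Id})h$. Finite risk forces $P[\psi z^\top]=\mathrm{Id}$. Hence $P|\psi|^2=d+P|\psi-z|^2$, and so $P|\psi-z|^2\le\delta d$. If $|\psi|\le c$ a.s., then $|\psi-z|\ge(|z|-c)_+$, and thus $c\ge\gamma_\delta$.

For a set $D$ with $P(D)>0$, take $g=t(1_D/P(D)-1)$. Under $P_{n,0,g}$ the limiting mean of the error is $tP[\psi\mid D]$. The supremum of its norm over $D$ is $t\operatorname{ess\,sup}|\psi|$. $\square$

### Proof of Proposition 3

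(a) For $g\in\mathcal G_t$ we have $g+t\ge0$, $P(g+t)=t$ and $\Pi g=P[z(g+t)]$. Therefore
$$|\Pi g|\le ct+\tau(c)\|g+t\|\le ct+\tau(c)\big(t+|\Pi g|+\|g^\perp\|\big).$$
This proves (a). Choosing $c$ with $\tau(c)\le1/2$ also gives
$$|\Pi g|\le C(t+\|g^\perp\|)\qquad\text{for }g\in\mathcal G_t.\tag{3}$$

(b) Take $N_\eta=|\mathcal U_\eta|$. For some $u\in\mathcal U_\eta$, the set $D=\{\langle u,z\rangle\ge(1-\eta)c\}$ has $P(D)\ge t^2/K^2$. Then $g=t(1_D/P(D)-1)$ satisfies $\|g\|\le K$ and $\langle u,\Pi g\rangle\ge(1-\eta)tc$.

(c) If $g_j\in\mathcal G_1$ and $\|g_j^\perp\|\to0$, then by (3) a subsequence converges in $L^2(P)$ to some $g\in\mathcal G_1$ with $g^\perp=0$. $\square$

### Proof of Theorem 1

**Lemma 1.** *Let $Z\sim N(h,\mathrm{Id})$, and let the conditional law of $U$ given $Z$ be free of $h$. Suppose that $E_h|U-h|^2\le(1+\delta)d$ for all $h$, where $\delta>0$. Then $E_h|U-Z|^2\le2\delta d$ for some $h$.*

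*Proof.* Give $h$ the prior $N(0,s\,\mathrm{Id})$. The posterior mean is $sZ/(1+s)$ and the Bayes risk is $sd/(1+s)$. So under the joint law
$$E\Big|U-\frac{sZ}{1+s}\Big|^2\le\delta d+\frac d{1+s},\qquad E\Big|\frac Z{1+s}\Big|^2=\frac d{1+s}.$$
For large $s$, the triangle inequality gives $E|U-Z|^2<2\delta d$. $\square$

Put $U_n=\sqrt nI^{1/2}(T_n-\theta_0)$ and $Z_n=\sqrt nP_nz$. Since $R(T;0)<\infty$, we may pass to a subsequence along which $(U_n,Z_n)\Rightarrow(U,Z)$ under $P^n$. By (F) and $\delta$-efficiency, the limit laws under $P_{\theta_n(h)}^n$ satisfy the hypotheses of Lemma 1. Fix the $h$ that it provides. The event $\mathcal A_n=\{|U_n-Z_n|\ge1/K\}$ then satisfies
$$\limsup P_{\theta_n(h)}^n(\mathcal A_n)\le2dK^2e^{-K^2/2}.$$

We may assume $K>4$. Put $k=K-2\sqrt K$, and take a bounded $g\in\mathcal G_t$ with $j:=\|g^\perp\|\le k$. Let $m=\Pi g$ and
$$P^{(n)}=P_{n,h-m,g}\in\mathcal N\big(\theta_n(h-m),t/\sqrt n\big).$$
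For this sequence, (F) holds with $s=\langle h,z\rangle+g^\perp$. So under $(P^{(n)})^n$ we have $Z_n\Rightarrow N(h,\mathrm{Id})$, and the log-likelihood ratio $\Lambda_n$ of $(P^{(n)})^n$ to $P_{\theta_n(h)}^n$ converges in law to $N(j^2/2,j^2)$.

Put $y=(K-\sqrt K)^2/2$, which exceeds $j^2/2+j\sqrt K$. We have
$$(P^{(n)})^n(\mathcal A_n)\le e^yP_{\theta_n(h)}^n(\mathcal A_n)+(P^{(n)})^n(\Lambda_n>y).$$
The upper limit of the right side is at most
$$\alpha_K:=2dK^2e^{K/2-K^{3/2}}+e^{-K/2},$$
which tends to $0$ as $K\to\infty$.

The standardized error under $P^{(n)}$ is $U_n-h+m$. Outside $\mathcal A_n$ it is within $1/K$ of $Z_n-h+m$, which converges in law to $\xi\sim N(m,\mathrm{Id})$. Now $E|\xi|^2=d+|m|^2$ and $E|\xi|^4\le3(d+|m|^2)^2$. The triangle and Cauchy–Schwarz inequalities, applied to the truncated variables, give
$$R(T;t)\ge\big(1-(3\alpha_K)^{1/4}-1/K\big)\sqrt{d+|m|^2}.$$

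Finally, let $g$ be any function admissible for $B(t,K)$, and let $0<s<k/K$. The bounded functions $s(g\wedge i-P(g\wedge i))$ lie in $\mathcal G_t$ and converge to $sg$ as $i\to\infty$. So the supremum of the values $|m|$ obtained above is at least $(k/K)B(t,K)$. Since $k/K\to1$, the theorem follows. $\square$

### Proof of Theorem 2

For $w=(A,a)$ define
$$\psi_{w,\theta}=\min\{\langle A,z_\theta\rangle,a\}+P_\theta f_{w,\theta},\qquad v_{w,\theta}=A-P_\theta[f_{w,\theta}z_\theta],\qquad c_{w,\theta}=a+P_\theta f_{w,\theta}.$$
The function $\psi_{w,\theta}$ is centered under $P_\theta$. At every point of the sample space,
$$\langle v_{w,\theta},z_\theta\rangle=\psi_{w,\theta}+r_{w,\theta},\qquad\psi_{w,\theta}\le c_{w,\theta}.\tag{4}$$
In particular $c_{w,\theta}\ge0$. By (A.1), the products of $z_\theta$, $r_{w,\theta}$ and $\psi_{w,\theta}$ with $\sqrt{p_\theta}$ are continuous in $L^2(\lambda)$. Hence $v_{w,\theta}$, $c_{w,\theta}$ and $\sigma_{w,\theta}$ are continuous in $\theta$.

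The first lemma shows that the functions in our test are enough to certify the bound $B(t,K)$.

**Lemma 2.** *Let $K\ge1$, $1/K\le t\le K^2$ and $|u|=1$. There is $w=(A,a)$ with $|A|+|a|\le CK^2$ such that*
$$v_w=u,\qquad tc_w+K\sigma_w\le B(t,K)+1.$$

*Proof.* For $\kappa\ge0$ put
$$\mathcal L(\kappa)=\sup_{g\in\mathcal G_t}\Big\{\langle u,\Pi g\rangle+\frac\kappa2\big(K^2-\|g^\perp\|^2\big)\Big\}.$$
The point $g=0$ satisfies $\|g^\perp\|<K$. So Lagrange duality provides $\kappa_0\ge0$ with $\mathcal L(\kappa_0)\le B(t,K)$. For $\kappa=\kappa_0+2/K^2$ we get $\mathcal L(\kappa)\le B(t,K)+1$.

For this $\kappa$ the objective is concave, continuous and, by (3), coercive on the closed convex set $\mathcal G_t$. It therefore has a maximizer $g$. Put
$$\psi=\langle u,z\rangle-\kappa g^\perp,\qquad c=P[\psi g]/t.$$
The first order condition is $P[\psi g']\le tc$ for all $g'\in\mathcal G_t$. Taking $g'=t(1_D/P(D)-1)$ for arbitrary $D$ shows that $\psi\le c$ a.s., and hence $c\ge0$. Since $P[(c-\psi)(g+t)]=0$, we have $\psi=c$ a.s. on $\{g>-t\}$.

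With $A=u+\kappa\Pi g$ we can write $\psi=\langle A,z\rangle+\kappa t-\kappa(g+t)$. Consequently
$$\psi=\min\{\langle A,z\rangle+\kappa t,\ c\}.$$
Put $a=c-\kappa t$. As $P\psi=0$, we have $\psi=\psi_w$ and $c=c_w$. Comparison with (4) gives $v_w=u$ and $\sigma_w=\kappa\|g^\perp\|$.

Finally $\langle u,\Pi g\rangle=tc+\kappa\|g^\perp\|^2$, so that
$$B(t,K)+1\ge\mathcal L(\kappa)=tc+\frac\kappa2\big(K^2+\|g^\perp\|^2\big)\ge tc+K\sigma_w.$$
By (3), $B(t,K)+1\le C(t+K)$. The last display thus gives $\kappa\le C$, $c\le CK^2$ and $\sigma_w\le CK$. By (3) again, $\kappa|\Pi g|\le C(\kappa t+\sigma_w)\le CK^2$. These estimates bound $A$ and $a$. $\square$

Now fix $\delta$ and $t$. Consider any sequence $\theta_n=\theta_0+O(n^{-1/2})$ and any contaminating laws $Q_n$. It suffices to bound the truncated risk along such sequences. We represent the sample as follows:

- $Y_1,\dots,Y_n$ are i.i.d. with law $P_{\theta_n}$, and $P_n^Y$ is their empirical measure;
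- an independent set $O$ contains each index independently with probability $t/\sqrt n$;
- $X_i=Y_i$ for $i\notin O$, and $X_i$ is drawn from $Q_n$ for $i\in O$.

The next lemma is standard (see Schick [26]). We include its short proof.

**Lemma 3.** *Let $P_\theta k_\theta=0$, and let $\theta\mapsto k_\theta\sqrt{p_\theta}$ be continuous in $L^2(\lambda)$. Then*
$$\sqrt nP_n^Y(k_{\tilde\theta_n}-k_{\theta_0})=-P[k_{\theta_0}\ell^\top]\sqrt n(\tilde\theta_n-\theta_0)+o_P(1),\qquad\frac1{\sqrt n}\sum_{i\in O}k_{\tilde\theta_n}(Y_i)=o_P(1).$$

*Proof.* By (A.2), with probability arbitrarily close to one, $\tilde\theta_n$ is one of boundedly many deterministic points within $O(n^{-1/2})$ of $\theta_0$. So we may replace it by a deterministic sequence $\vartheta_n=\theta_0+O(n^{-1/2})$. By contiguity, terms may be shown to be $o_P(1)$ with the $Y_i$ drawn from either $P_{\vartheta_n}$ or $P$.

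Under $P_{\vartheta_n}$, the normalized sum over $O$ is centered and has variance $O(n^{-1/2})$. This proves the second claim.

For the first claim, let $k^{(j)}$ be $k_{\theta_0}$ clipped at $\pm j$. The left side equals
$$\sqrt n(P_n^Y-P_{\vartheta_n})(k_{\vartheta_n}-k^{(j)})-\sqrt n(P_n^Y-P)(k_{\theta_0}-k^{(j)})-\sqrt n(P_{\vartheta_n}-P)k^{(j)}.$$
Under $P_{\vartheta_n}$ and $P$ respectively, the first two terms are centered with variance at most $\|k_{\theta_0}-k^{(j)}\|^2+o(1)$. By (A.1), the last term is $-P[k^{(j)}\ell^\top]\sqrt n(\vartheta_n-\theta_0)+o(1)$. Let $j\to\infty$ slowly with $n$. $\square$

**Step 1: expansions.** Put
$$Z_n=\sqrt nP_n^Yz-\sqrt nI^{1/2}(\theta_n-\theta_0),\qquad G_{n,w}=\sqrt nP_n^Yr_w,\qquad V_n=\sqrt n(P_n-P_n^Y)z_{\tilde\theta_n}.$$
Recall that $r_w$ is orthogonal to $z$. By (F), $Z_n\Rightarrow N(0,\mathrm{Id})$ and $G_{n,w}\Rightarrow N(0,\sigma_w^2)$, jointly. Lemma 3 gives
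$$\sqrt nI^{1/2}(\hat\theta_n-\theta_n)=Z_n+(\mathrm{Id}+o_P(1))V_n+o_P(1),\qquad\sqrt nP_n^Yr_{w,\tilde\theta_n}=G_{n,w}+o_P(1).\tag{5}$$

**Step 2: the effect of the outliers when the test accepts.** Fix $\eta\in(0,1/4]$. We claim that for $K$ large enough, uniformly in $t\ge1/K$, each $u\in\mathcal U_\eta$ has a point $w=w(u)\in W$ with
$$|v_w-u|\le\eta,\qquad tc_w+K\sigma_w\le\bar B.\tag{6}$$
Here $\bar B=B(t,K)+2$ if $t\le K^2$, and $\bar B=B(t,K)+o(1)t$ if $t>K^2$, as $K\to\infty$.

For $t\le K^2$, round the point of Lemma 2 to $W$. This changes $f_w$ in $L^2(P)$, and hence $v_w$, $c_w$ and $\sigma_w$, by at most $CK^{-3}$. For $t>K^2$, use the point chosen for the radius $K^2$. Then
$$tc_w+K\sigma_w\le\frac t{K^2}\big(B(K^2,K)+2\big)=tB(1,1/K)+\frac{2t}{K^2}.$$
Proposition 3(c) and $tB(1,0)\le B(t,K)$ complete the proof of (6).

By (4),
$$\langle v_{w,\tilde\theta_n},V_n\rangle=\sqrt n(P_n-P_n^Y)\psi_{w,\tilde\theta_n}+\sqrt nP_nr_{w,\tilde\theta_n}-\sqrt nP_n^Yr_{w,\tilde\theta_n}.$$
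By (4) and Lemma 3, the first term is at most $c_{w,\tilde\theta_n}|O|/\sqrt n+o_P(1)=tc_w+o_P(1)$, wherever the outliers lie. When the test accepts, the second term is at most $(K+1)\sigma_w+2+o_P(1)$. The third is $-G_{n,w}+o_P(1)$.

Maximize over $u\in\mathcal U_\eta$ and use (6). When the test accepts, we obtain
$$|V_n|\le\frac{1+1/K}{1-2\eta}\,\bar B+4+2\max_{u\in\mathcal U_\eta}|G_{n,w(u)}|+o_P(1).\tag{7}$$
Since $\sigma_{w(u)}\le\bar B/K$, the limit in law of the last maximum has $L^2$ norm at most $|\mathcal U_\eta|^{1/2}\bar B/K$.

**Step 3: the risk under contamination.** Put $\xi_n=\sqrt n|S_n-\theta_n|_0$. By (5) and (7), whether or not the test accepts,
$$\sqrt n|T_n^\delta-\theta_n|_0\le\max\Big\{\beta t,\frac{1+1/K}{1-2\eta}\bar B\Big\}+(\xi_n-\beta t)_++|Z_n|+4+2\max_u|G_{n,w(u)}|+o_P(1).$$
By (A.2), the truncated second moments of $(\xi_n-\beta t)_+$ are asymptotically at most $C$. Therefore
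$$R(T^\delta;t)\le\max\Big\{\beta t,\frac{1+1/K}{1-2\eta}\bar B\Big\}+\frac{2|\mathcal U_\eta|^{1/2}\bar B}K+C,$$
with $C$ independent of $\eta$. Let $K\to\infty$ and then $\eta\to0$.

**Step 4: efficiency.** Let $t=0$, so that $V_n=0$. By (5), the upper limit of the probability of rejection is at most
$$|W|e^{-(K+1)^2/2}\le(2K^6+1)^{d+1}e^{-K}\delta.$$
The event of acceptance contributes at most $d$ to the squared risk. On rejection the error is $\xi_n$; for later use we bound it only by $\xi_n+K^3$. Splitting according to whether $\xi_n\le K^3$ and using (A.2), we get
$$R(T^\delta;0)^2\le d+4K^6(2K^6+1)^{d+1}e^{-K}\delta+CK^6e^{-K^3/C}=d+o(\delta).\qquad\square$$

### Proof of Theorem 3

The last assertion follows from Theorems 1 and 2, since $B(t,K)/t\to\infty$ when $K/t\to\infty$. The lower bound in the first assertion follows from Theorem 1 and $R_\delta\ge R_*$. It remains to prove the upper bound.

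First let $1\le t\le K^2$. Put $\beta_*=\inf_{s>0}R_*(s)/s$, which lies in $[1,\infty)$ by (1) and (A.2). Given $\eta>0$, choose $t_0>0$ and an estimator $S'$ such that
$$R_0:=R(S';t_0)\le(1+\eta)\beta_*t_0.$$
Split the sample into $m=\lceil t^2/t_0^2\rceil$ blocks of size $n'=\lfloor n/m\rfloor$. Let $F_n$ be the average of the values of $S'$ on these blocks.

We have $t/\sqrt n\le t_0/\sqrt{n'}$. So, along subsequences, the standardized errors of the blocks converge in law to i.i.d. vectors with second moment at most $R_0^2$. The limit of $\sqrt nI^{1/2}(F_n-\theta_n)$ thus has total variance at most $R_0^2$, and its mean has norm at most
$$\sqrt m\,R_0\le(1+\eta)\beta_*t+R_0.$$
Hence the excess of $\sqrt n|F_n-\theta_n|_0$ over $(1+\eta)\beta_*t$ has asymptotic $L^2$ norm at most $2R_0$.

Modify $T^\delta$ as follows. On rejection, use $F_n$ if $\sqrt n|F_n-S_n|_0\le K^3$, and $S_n$ otherwise. Step 4 shows that the modified estimator is $\delta$-efficient for small $\delta$.

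On rejection, its error is at most that of $F_n$ unless $\xi_n>K^3/2$. That case contributes $o(1)$ to the risk, by (A.2) and $t\le K^2$. Step 3 therefore gives
$$R_\delta(t)\le(1+o(1))\max\{(1+\eta)\beta_*t,\ B(t,K)\}+C+2R_0.$$
Since $\beta_*t\le R_*(t)$ and $B(t,K)\ge B(1,K)\to\infty$, the bound follows on letting $\eta\to0$.

For $t>K^2$, apply what was just proved with $\delta'=e^{-t/2}<\delta$, for which the corresponding value of $K$ is $\sqrt t$. We have $R_\delta(t)\le R_{\delta'}(t)$. By Proposition 3(c),
$$B(t,\sqrt t)=tB(1,t^{-1/2})\le B(t,K)+o(t),$$
and $t\le R_*(t)$ by (1). $\square$

### Proof of Theorem 4

**(a)** Apply Lemma 1 to $Z=\sqrt n\bar X$ and $U=\sqrt nT$. It gives $\theta'$ such that the event $\mathcal A=\{|T-\bar X|>2\sqrt{d/n}\}$ has $P_{\theta'}^n(\mathcal A)\le\delta$. If $\mathrm{KL}(P',P_{\theta'})\le L/(20n)$, the data processing inequality gives
$$P'^{\,n}(\mathcal A)\le\frac{L/20+\log2}{L}\le\frac1{10}$$
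for small $\delta_0$.

Let $Q_0$ be a law on $\mathbb R$ with mean $\nu\ge0$ and second moment $v$. Put $\Gamma=(1-\varepsilon)N(0,1)+\varepsilon Q_0$, and suppose that $\mathrm{KL}(\Gamma,N(0,1))\le L/(20n)$. Put $\theta=\theta'-\varepsilon\nu e_1$, and let $P'$ be the translate by $\theta$ of $\Gamma\otimes N(0,1)^{\otimes(d-1)}$.

Then $P'\in\mathcal N(\theta,\varepsilon)$. Its mean is $\theta'$, so $\mathrm{KL}(P',P_{\theta'})\le\mathrm{KL}(P',P_\theta)\le L/(20n)$. By Chebyshev's inequality,
$$\bar X_1-\theta_1\ge\varepsilon\nu-4\sqrt{(1+\varepsilon v)/n}$$
with probability at least $15/16$. Hence
$$\rho(T;\varepsilon)\ge\varepsilon\nu-4\sqrt{\varepsilon v/n}-6\sqrt{d/n}.\tag{8}$$

We make two choices of $Q_0$.

First, put $\Lambda=L/(n\varepsilon^2)$. If $\Lambda<40$, then $b\le C\varepsilon$ and $\rho(T;\varepsilon)\ge b-C\Delta$ is trivial. Otherwise let $Q_0$ be $N(0,1)$ conditioned on $(c,\infty)$, where $\bar\Phi(c)=20/\Lambda$. Then
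$$\mathrm{KL}(\Gamma,N(0,1))\le\chi^2(\Gamma,N(0,1))\le\varepsilon^2/\bar\Phi(c)=L/(20n).$$
Also $\nu\ge c\ge\sqrt{2\log\Lambda}-C$ and $v\le C\log\Lambda$. Since $\Lambda\le L/\varepsilon$, we have $\varepsilon v\le C(\varepsilon L+1)$. So (8) gives $\rho(T;\varepsilon)\ge b-C\Delta$.

Second, let $Q_0=N(\nu,1)$ with $\nu^2=L/(10n\varepsilon)$. This is admissible by convexity of the Kullback–Leibler divergence. As $n\varepsilon\ge100$, (8) gives
$$\rho(T;\varepsilon)\ge0.6\sqrt{\varepsilon L/(10n)}-7\sqrt{d/n}.$$

Finally, every estimator has $\rho(T;\varepsilon)\ge(\sqrt{d/n}+\varepsilon)/C$, as in [8]. The first term comes from Anderson's lemma under a diffuse normal prior, and the second from two intersecting neighborhoods. The last two bounds together give $\rho(T;\varepsilon)\ge\Delta/C$.

**(b)** We use the following tools [17]:

- a $\kappa$-Lipschitz function of a standard normal vector exceeds its mean by $x$ with probability at most $e^{-x^2/(2\kappa^2)}$;
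- for i.i.d. observations and a $1$-Lipschitz $\varphi$ with $\varphi(0)=0$, symmetrization and contraction give $E\sup_f|\sum_i(\varphi(f(X_i))-E\varphi(f(X_i)))|\le4E\sup_f|\sum_i\epsilon_if(X_i)|$, where the $\epsilon_i$ are independent random signs.

Apply the second with $\varphi(x)=(x-c)_+$ and $c\ge0$. For at most $n$ independent standard normal vectors $Z_i$, it gives
$$E\sup_{|u|=1,\ c\le s\le c+1}\Big|\sum_i\big((\langle u,Z_i\rangle-s)_+-\mu(s)\big)\Big|\le8\sqrt{nd}.\tag{9}$$
If $s$ is fixed at $c$, the bound is $4\sqrt{nd}$.

*The estimator $S$.* By its definition and the net property,
$$|S-\theta|\le4\max_{u\in\mathcal V}\big|\operatorname{med}_i\langle u,X_i-\theta\rangle\big|.$$
At the model, each median exceeds $x>0$ with probability at most $(4\bar\Phi(x)(1-\bar\Phi(x)))^{n/2}\le e^{-nx^2/4}$. Hence $E|S-\theta|^4\le C(d/n)^2$.

Under contamination, put $y=\sqrt{3d/n}$ and $x=3\varepsilon+3y\le1$. An observation has $\langle u,X_i-\theta\rangle>x$ with probability at most $\bar\Phi(x)+\varepsilon\le\frac12-y$. By Hoeffding's inequality, $|S-\theta|\le4x\le C\Delta$ outside an event of probability at most $2\cdot5^de^{-6d}\le0.03$.

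*Efficiency.* At the model,
$$H_k\le\sup_{|u|=1}\sum_i(\langle u,X_i-\theta\rangle-c_k)_++3k|\bar X-\theta|,$$
so $EH_k\le n\mu(c_k)+5\sqrt{nd}$. The statistic $H_k$ is a $\sqrt{3k}$-Lipschitz function of the sample. Thus (2) fails with probability at most
$$\sum_k\exp\Big(-\frac{n+24kL}{6k}\Big)\le\delta^4.$$
By the Cauchy–Schwarz inequality, $E|\hat T-\theta|^2\le(1+C\delta^2)d/n$. This is at most $(1+\delta)d/n$ for small $\delta_0$.

*Error under contamination.* Put
$$p_0=\min\big\{1/12,\ \max\{2\varepsilon,\ n\varepsilon^2/L\}\big\}.$$
Choose a power of two $k\in[np_0,2np_0]$, and write $p=k/n\le1/6$ and $c=c_k$.

Let $O$ be the set of outliers and $N=|O|$. Write $X_i=\theta+Z_i$ for $i\notin O$, and let $\Omega$ be the supremum in (9) for these $Z_i$. By the inequalities of Chebyshev and Markov, with probability at least $0.89$,
$$N\le n\varepsilon+10\sqrt{n\varepsilon}\le2n\varepsilon\le k,\qquad\Omega+\Big|\sum_{i\notin O}Z_i\Big|\le90\sqrt{nd}.$$
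We work on this event and suppose that (2) holds. Write $\bar X-\theta=mu$ with $m\ge0$ and $|u|=1$, and put $y_i=\langle u,Z_i\rangle$. Then
$$\max_{J\subset O^c,\,|J|\le2k}\ \sum_{i\in J}(y_i-c)=\min_{s\ge c}\Big\{2k(s-c)+\sum_{i\notin O}(y_i-s)_+\Big\}\ge(n-N)\mu(c)-\Omega.$$
The equality is linear programming duality. For $s\le c+1$, the inequality follows from $\mu(s)\ge\mu(c)-p(s-c)$. For $s>c+1$, it follows from $\mu(c)\le\bar\Phi(c)=p$.

Let $J$ attain the maximum, and use the set $O\cup J$ in $H_k$. We have
$$\sum_{i\in O}\langle u,X_i-\theta\rangle\ge nm-\Big|\sum_{i\notin O}Z_i\Big|,$$
and therefore
$$H_k\ge(n-3k)m-cN+(n-N)\mu(c)-90\sqrt{nd}.$$
Comparison with (2) gives
$$(1-3p)\,m\le\frac Nn(c+1)+96\sqrt{d/n}+\sqrt{24pL/n}.$$

Now $(1-3p)^{-1}\le1+6p$. Also $c^2\le2\log(1/p)$ and $p\ge\varepsilon$, so $pc\le1$ and $\varepsilon c^2\le1$. By the choice of $p$,
$$pL/n\le4\varepsilon L/n+2\varepsilon^2,\qquad c^2\le2\log\max\{12,\ L/(n\varepsilon^2)\}.$$
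Hence $m\le\varepsilon c+C\Delta\le b+C\Delta$.

If (2) fails, then $\hat T=S$, and the bound on $S$ applies. The total probability of the exceptional events is below $1/4$. $\square$
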